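\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{exam}[prop]{Example}
\newenvironment{proof}{\noindent{\em Proof.} }{\hfill$\Box$\medskip}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\LL}{\mathbf L}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\oM}{\overline M}
\newcommand{\oN}{\overline N}
\newcommand{\od}{\overline d}
\newcommand{\tS}{\widetilde S}
\newcommand{\Est}{E_{\rm st}}
\newcommand{\Egr}{E_{\rm gr}}

\title{MIRROR DUALITY FOR POLARIZED DEGENERATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Batyrev--Borisov duality for string-theoretic $E$-polynomials
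to pairs of Calabi--Yau complete intersections in which both members
degenerate and both carry a line bundle. The mirror involution is the Legendre
transform, and it exchanges base change with tensor powers. The proof uses the
relative Lefschetz theorem for intersection cohomology.
\end{abstract}

\section{Introduction}

Batyrev and Borisov \cite{BB} have proved that generic $(d-r)$-dimensional
Calabi--Yau complete intersections $V$ and $W$ defined by dual nef-partitions
satisfy
\begin{equation}\label{old}
\Est(V;u,v)=(-u)^{d-r}\Est(W;u^{-1},v),
\end{equation}
where $\Est$ is the generating polynomial of the string-theoretic Hodge
numbers \cite{BD}. Their formula for $\Est$ was simplified in \cite{BM} and
studied for all reflexive Gorenstein cones in \cite{BN,NS,KN}. For
hypersurfaces, the duality has versions for elliptic genera \cite{BL} and for
finite group actions \cite{Stap}. Harder and Lee \cite{HL} have extended it to
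irregular Hodge numbers of toric Landau--Ginzburg models (see also \cite{W}).

These dualities involve neither a degeneration nor a line bundle. Mirror
symmetry is expected to exchange the two. Gross and Siebert \cite{GS} describe
this exchange by a discrete Legendre transform, which Gross \cite{G} has
related to nef-partitions. The exchange also underlies the Gamma conjecture
for periods (see \cite{AGIS}) and the conjecture of Doran and Thompson on
weight and perverse filtrations \cite{DT}.

Our aim is to show that (\ref{old}) is a special case of a duality which
involves degenerations and line bundles on both sides. Let $V$ be a
nondegenerate Calabi--Yau complete intersection in a torus over
$K=\C(\!(t)\!)$, and let $\pi:V\to\PP^l_K$ be a monomial map. We call
$(V,\pi)$ a {\em polarized family}. The motivic integral of the volume form of
$V$ defines a class of Hodge modules on the special fibre $\PP^l$. Twisting
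their de Rham complexes by $\OO(-1)$, we obtain a function $\Est(V,\pi;u,v)$.
The valuations of the coefficients of $V$ and $\pi$ define a convex piecewise
affine function $\varphi_{V,\pi}$. We prove the following
(Theorem \ref{main}):
\bigskip

{\em Let $(V,\pi)$ and $(W,\pi')$ be polarized families for dual
nef-partitions. If $\varphi_{W,\pi'}$ is the Legendre transform of
$\varphi_{V,\pi}$, then
\begin{equation}\label{new}
\Est(V,\pi;u,v)=(-u)^{d-r}\Est(W,\pi';u^{-1},v).
\end{equation}}

If $V$ and $W$ are defined over $\C$ and both maps are constant, then
(\ref{new}) is exactly (\ref{old}). We do not assume that crepant
desingularizations exist, that the degenerations are maximal, or that the line
bundles are ample. In general the coefficients in (\ref{new}) are Euler
characteristics, and we make no claim about individual cohomology groups.

Every nef toric line bundle on a crepant model occurs in such mirror pairs
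(Proposition \ref{exist}). However, some polarized families have no
Calabi--Yau mirror (Example \ref{nomirror}). We remove this restriction by
passing to the toric schemes which underlie abelian gauge theories
(Theorem \ref{general}):
\bigskip

{\em The function $\Est$ extends to the polarized toric schemes defined by
arbitrary rational convex piecewise affine functions on polyhedra with
reflexive Gorenstein recession cone. This class is closed under the Legendre
transform, and the duality holds for all its members.}
\bigskip

Here is an outline of the sections.
\bigskip

Section 2 attaches a series $E(\varphi;u,v)$ to a convex function $\varphi$
and proves its duality (Theorem \ref{comb}). It is built from series $\tS$ of
polyhedra. For cones these were introduced by Borisov and Mavlyutov \cite{BM},
following Stanley \cite{St}. For polytopes they are essentially the weighted
lattice point sums of \cite{BGM,MS}. We need Minkowski sums of both kinds.
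\bigskip

Section 3 computes the $E$-polynomial of a toric hypersurface twisted by a
line bundle (Theorem \ref{hyper}). As in \cite{BB}, we combine a computation
in the manner of Danilov and Khovanskii \cite{DK} with a purity statement in
the manner of Denef and Loeser \cite{DL}. Here purity has to be proved over a
base of positive dimension.
\bigskip

Section 4 identifies $\Est(V,\pi)$ with $E(\varphi_{V,\pi})$ and deduces
(\ref{new}). Motivic integrals over $K$ are due to Loeser and Sebag
\cite{LS}. For Calabi--Yau varieties without polarization they were studied
in \cite{SV,HN}.
\bigskip

Section 5 treats arbitrary convex functions. The idea that a pair of dual
cones should define a pair of mirror gauge theories goes back to \cite{MP,BB}.

\section{Combinatorial $E$-functions of convex functions}

Let $\oM$ and $\oN$ be dual lattices of rank $\od$. We fix dual reflexive
Gorenstein cones $C\subset\oM_\R$ and $C^*\subset\oN_\R$ of index $r$
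\cite{BB1}. Thus there are $n_C\in\oN$ and $m_{C^*}\in\oM$ with
$\langle m_{C^*},n_C\rangle=r$ such that both cones are generated by lattice
points of degree $1$, where
$$\deg m=\langle m,n_C\rangle,\qquad \deg n=\langle m_{C^*},n\rangle .$$
Everything said below about $(\oM,C)$ applies equally to $(\oN,C^*)$.

A nonempty rational polyhedron $G\subset\oM_\R$ is called {\em positive} if
its recession cone lies in $C$. Faces are always nonempty. We write $G'\le G$
for a face, and $G^\circ$ for the relative interior. The intervals $[G',G]$
are Eulerian posets.

For an Eulerian poset $\Pi$ we denote by $g(\Pi,z)$ Stanley's polynomial, with
the convention of \cite{BB}. It equals $1$ in rank $0$. In positive rank it
has degree less than $\frac12{\rm rk}\,\Pi$, and
\begin{equation}\label{g}
z^{{\rm rk}\,\Pi}g(\Pi,z^{-1})=\sum_{x\in\Pi}(z-1)^{{\rm rk}\,x}
g([x,\hat1],z).
\end{equation}

\begin{theo}\label{stanley}
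{\rm \cite[Cor.~8.3]{St}} Let $[x,y]^*$ be the poset dual to $[x,y]$. The
triangular matrices with entries $g([x,y],z)$ and
$(-1)^{{\rm rk}\,y-{\rm rk}\,x}g([x,y]^*,z)$, $x\le y$, are inverse to each
other.
\end{theo}

\begin{dfn}
{\rm For a positive polyhedron $G$ we put
\begin{align*}
S(G,z)&=(1-z)^{\dim G}\sum_{m\in G\cap\oM}z^{\deg m},\\
\tS(G,z)&=\sum_{G'\le G}(-1)^{\dim G-\dim G'}S(G',z)\,g([G',G],z),\\
\Theta(G;u,v)&=(-1)^{\dim G}\sum_{G'\le G}v^{\dim G'}\tS(G',u/v)\,
g([G',G]^*,uv).
\end{align*}
The last series lies in the ring $\Z(\!(u/v)\!)[v^{\pm1}]$, which is graded
by the total degree in $u,v$.}
\end{dfn}

\begin{prop}\label{char}
Let elements $\epsilon(G')$ of this ring be given for all $G'\le G$. Assume
that for every $G'$:

{\rm (i)} $\epsilon(G')|_{v=1}=(-1)^{\dim G'}S(G',u)$;

{\rm (ii)} $\sum_{G''\le G'}\epsilon(G'')\,g([G'',G'],uv)$ is homogeneous of
degree $\dim G'$.

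\noindent Then $\epsilon(G)=\Theta(G;u,v)$.
\end{prop}

\begin{proof}
By (i), the sum in (ii) has the value $(-1)^{\dim G'}\tS(G',u)$ at $v=1$.
Being homogeneous, it equals $(-v)^{\dim G'}\tS(G',u/v)$. We solve for
$\epsilon(G)$ by \ref{stanley}.
\end{proof}

\begin{prop}\label{interior}
For every positive polyhedron $G$,
$$(-z)^{\dim G}\tS(G,z^{-1})=\sum_{G'\le G}(1-z)^{\dim G'}g([G',G],z)
\sum_{m\in G'^\circ\cap\oM}z^{-\deg m}.$$
\end{prop}

\begin{proof}
By (\ref{g}), a lattice point $m\in G'^\circ$ contributes to
$(-1)^{\dim G}\tS(G,z)$ the monomial $z^{\deg m}$ multiplied by
$$\sum_{G'\le G''\le G}(z-1)^{\dim G''}g([G'',G],z)
=(z-1)^{\dim G'}z^{\dim G-\dim G'}g([G',G],z^{-1}).$$
We replace $z$ by $z^{-1}$ and multiply by $z^{\dim G}$.
\end{proof}

\begin{dfn}
{\rm A positive polyhedron is called {\em special} if it has the form
$G=G_0+\sigma$, where $G_0$ is a lattice polytope in the hyperplane
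$\{\deg=0\}$ and $\sigma$ is a cone generated by lattice points of degree $1$.
We allow $\sigma=0$, and put $\sigma_1=\sigma\cap\{\deg=1\}$. Faces of special
polyhedra are special.}
\end{dfn}

\begin{prop}\label{recip}
If $G$ is special, then $\tS(bG,z)$, $b=1,2,\ldots$, is given by a polynomial
in $b$ and $z$. Denote its value at $-b$ by $\tS(-bG,z)$. Then
$$\tS(-bG,z)=z^{\dim G}\tS(bG,z^{-1}).$$
\end{prop}

\begin{proof}
Let $\delta=\dim G$, and suppose first that $\sigma\ne0$. The number
$\ell(b,k)$ of lattice points in $bG_0+k\sigma_1$ is a polynomial of degree at
most $\delta-1$ \cite{McM}. Hence
$S(bG,z)=(1-z)^\delta\sum_{k\ge0}\ell(b,k)z^k$ is a polynomial. For $b,k>0$,
Ehrhart reciprocity says that $(-1)^{\delta-1}\ell(-b,-k)$ counts the interior
lattice points of $bG_0+k\sigma_1$. As rational functions,
$\sum_{k\ge0}\ell(-b,k)z^k=-\sum_{k\ge1}\ell(-b,-k)z^{-k}$. Therefore
$$S(-bG,z)=(z-1)^\delta\sum_{m\in (bG)^\circ\cap\oM}z^{-\deg m}.$$
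For $\sigma=0$ this is Ehrhart reciprocity itself. We apply it to all faces of
$G$ and compare with \ref{interior}.
\end{proof}

\begin{dfn}
{\rm Let $P\subset\oN_\R$ be a rational polyhedron with recession cone $C^*$.
Let $m_0,\ldots,m_l\in\oM_\Q$ and $c_0,\ldots,c_l\in\Q$. The function
$$\varphi(n)=-\min_j\,(c_j+\langle m_j,n\rangle)\ \ (n\in P),\qquad
\varphi(n)=+\infty\ \ (n\notin P)$$
is called {\em admissible} with {\em domain} $P$. Its {\em cells} are the
maximal subsets of $P$ on which it is affine, and all their faces. Its
{\em Legendre transform} is
$$\varphi^*(m)=-\inf_n\,(\varphi(n)+\langle m,n\rangle).$$}
\end{dfn}

\begin{rem}\label{legendre}
{\rm The following facts are standard (see \cite[Ch.~2]{BPS}). The function
$\varphi^*$ is admissible with domain ${\rm conv}(m_0,\ldots,m_l)+C$, and
$\varphi^{**}=\varphi$. On this domain the infimum is attained at a vertex of
a cell. For a cell $\tau$ of $\varphi$ and any $n\in\tau^\circ$, put
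$$\tau^*={\rm conv}\{m_j:\ c_j+\langle m_j,n\rangle=-\varphi(n)\}+\sigma(n),$$
where $\sigma(n)\subset C$ is the cone of linear functions whose minimum on
$P$ is attained at $n$. Then $\tau\mapsto\tau^*$ is an inclusion reversing
bijection from the cells of $\varphi$ to the cells of $\varphi^*$. One has
$\tau^{**}=\tau$ and $\dim\tau+\dim\tau^*=\od$.}
\end{rem}

\begin{dfn}\label{Ephi}
{\rm For an admissible function $\varphi$ we define an element of
$\Z[u^{\pm1}](\!(v^{-1})\!)$ by the following sum over its cells:
$$E(\varphi;u,v)=(uv)^{-r}\sum_\tau(uv-1)^{\dim\tau}\,\Theta(\tau^*;u,v)
\sum_{n\in\tau^\circ\cap\oN}(uv)^{-\deg n}.$$}
\end{dfn}

\begin{theo}\label{comb}
For every admissible function $\varphi$,
\begin{equation}\label{sym}
E(\varphi;u,v)=\frac{v^{\od}}{(uv)^r}\sum_\kappa(-1)^{\dim\kappa^*}
u^{\dim\kappa}\,\tS\Bigl(\kappa^*,\frac uv\Bigr)\,
\tS\Bigl(\kappa,\frac1{uv}\Bigr),
\end{equation}
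where $\kappa$ runs over the cells of $\varphi$. Consequently
$$E(\varphi;u,v)=(-u)^{\od-2r}E(\varphi^*;u^{-1},v).$$
\end{theo}

\begin{proof}
The faces of $\tau^*$ are the $\kappa^*$ with $\kappa\ge\tau$, and
$[\kappa^*,\tau^*]^*=[\tau,\kappa]$. Inserting the definition of $\Theta$, we
find that $(-1)^{\od}(uv)^rE(\varphi;u,v)$ equals
$$\sum_\kappa v^{\dim\kappa^*}\tS(\kappa^*,u/v)\sum_{\tau\le\kappa}
(1-uv)^{\dim\tau}g([\tau,\kappa],uv)\sum_{n\in\tau^\circ\cap\oN}
(uv)^{-\deg n}.$$
By \ref{interior}, the sum over $\tau$ is
$(-uv)^{\dim\kappa}\tS(\kappa,(uv)^{-1})$. This gives (\ref{sym}). The same
formula for $\varphi^*$ yields
$$E(\varphi^*;u^{-1},v)=u^rv^{\od-r}\sum_\kappa(-1)^{\dim\kappa}
u^{-\dim\kappa^*}\,\tS\Bigl(\kappa,\frac1{uv}\Bigr)\,
\tS\Bigl(\kappa^*,\frac uv\Bigr).$$
Multiplication by $(-u)^{\od-2r}$ turns this into (\ref{sym}).
\end{proof}

\section{Twisted $E$-polynomials of toric hypersurfaces}

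We use Saito's mixed Hodge modules \cite{Sa}. Their Grothendieck group on a
variety is graded by weights. Multiplication by $\LL=[\Q(-1)]$ raises weights
by $2$, and the duality ${\bf D}$ changes their sign. We write ${\cal H}^k$
for the (perverse) cohomology of a complex of Hodge modules. We denote by
$\I_X$ the intersection complex of $X$, shifted so that it is $\Q$ on the
smooth locus. Then ${\bf D}[\I_X]=\LL^{-\dim X}[\I_X]$. For a proper morphism
$q$, the module ${\cal H}^kq_*\I_X$ is pure of weight $k$. For a closed
embedding $i$, the weights of ${\cal H}^ki^*\I_X$ are at most $k$.

\begin{dfn}\label{twist}
{\rm For a pure Hodge module ${\cal M}$ of weight $w$ on $\PP^l$ we put
$$E({\cal M})=\sum_p\chi\bigl(\PP^l,\,{\rm Gr}^F_{-p}{\rm DR}({\cal M})
\otimes\OO(-1)\bigr)\,u^pv^{w-p}.$$
We extend $E$ additively to the Grothendieck group. The {\em twisted
$E$-polynomial} of a morphism of complex varieties $\pi:Z\to\PP^l$ is
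$$E(Z,\pi;u,v)=E([\pi_!\Q_Z]).$$}
\end{dfn}

This polynomial is additive in $Z$, and a factor $\C$ multiplies it by $uv$.
For constant $\pi$ it is the usual $E$-polynomial of $Z$. For smooth
projective $Z$, the complexes in \ref{twist} are the perverse--Hodge complexes
of $\pi$ in the sense of Shen and Yin \cite{SY}.

Suppose that $Z$ is the complement of a simple normal crossing divisor $D$ in
a smooth projective variety $\overline Z$ to which $\pi$ extends, and put
$L=\pi^*\OO(1)$. Since ${\rm Gr}^F{\rm DR}$ commutes with proper direct
images, one has (see \cite{Sch})
\begin{equation}\label{log}
E(Z,\pi;u,1)=\sum_p(-u)^p\chi\bigl(\overline Z,\,
\Omega^p(\log D)(-D)\otimes L^{-1}\bigr).
\end{equation}

\begin{exam}\label{line}
{\rm If $Z=\C^*\subset\PP^1$ and $L$ has degree $b>0$, then
$$E(Z,\pi;u,v)=(1+b)u+(1-b)v-2.$$}
\end{exam}

Let $G=G_0+\sigma$ be a special polyhedron of dimension $\delta$. We choose
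lattice points $m_j$, $j\in J\subset\{0,\ldots,l\}$, with convex hull $G_0$.
We also choose a Laurent polynomial $F$ with Newton polytope $\sigma_1$, where
$F=0$ if $\sigma=0$.

Let $X_G$ be the toric variety of the normal fan of $G$. Its orbits are the
tori $T_{G'}$, $G'\le G$, whose characters are the lattice vectors parallel to
$G'$. The function $F$ is regular on $X_G$. Its restriction $F_{G'}$ to
$T_{G'}$ consists of the terms with exponents in the recession cone of $G'$.
The monomials $x^{m_j}$ define a morphism $\pi:X_G\to\PP^l$, the coordinates
with $j\notin J$ being zero. We assume that $F$ is {\em nondegenerate}: for
unbounded $G'$, the function $F_{G'}$ and its differential have no common zero
on $T_{G'}$. We put
$$\epsilon(G')=E(\{F_{G'}=0\},\pi;u,v)-E(\{F_{G'}=1\},\pi;u,v),$$
where both sets are taken in $T_{G'}$.

\begin{prop}\label{dk}
$\epsilon(G)|_{v=1}=(-1)^\delta S(G,u)$.
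\end{prop}

\begin{proof}
Let $\ell_k$ be the number of lattice points of degree $k$ in $G$. Let $T_0$
be the torus whose characters are those of $T_G$ of degree $0$. Choose a
smooth projective toric compactification $Y$ of $T_0$ whose fan refines the
normal fans of $G_0$ and, if $\sigma\neq0$, of $\sigma_1$. These polytopes
define nef line bundles $L=\pi^*\OO(1)$ and $H$, and
$\chi(Y,L\otimes H^k)=\ell_k$. On $Y$ the logarithmic cotangent bundle is
trivial. So (\ref{log}) and Serre duality give
\begin{equation}\label{torus}
E(T_0,\pi;u,1)=(u-1)^{\dim T_0}\ell_0 .
\end{equation}
This proves the statement for $\sigma=0$.

Let $\sigma\ne0$. Then $T_G\cong T_0\times\C^*$, and $F$ defines a
hypersurface $Z\subset T_0$. We have $\{F=0\}\cong Z\times\C^*$ and
$\{F=1\}\cong T_0\setminus Z$ over $\PP^l$. Hence
\begin{equation}\label{eps}
\epsilon(G)=uv\,E(Z,\pi;u,v)-E(T_0,\pi;u,v).
\end{equation}
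By nondegeneracy, the closure $\overline Z\in|H|$ is smooth and transversal to
the orbits of $Y$. Its logarithmic tangent bundle ${\cal T}$ is the kernel of
a surjection $\OO^{\delta-1}\to H|_{\overline Z}$, and its logarithmic
canonical bundle is $H|_{\overline Z}$. In $K$-theory we get
$$\sum_p(-u)^p\Lambda^p{\cal T}=(1-u)^{\delta-1}\sum_{k\ge0}u^kH^k.$$
By (\ref{log}) and Serre duality,
\begin{align*}
E(Z,\pi;u,1)&=(-1)^\delta\sum_p(-u)^p
\chi(\overline Z,\Lambda^p{\cal T}\otimes H\otimes L)\\
&=(-1)^\delta(1-u)^{\delta-1}\sum_{k\ge0}(\ell_{k+1}-\ell_k)u^k.
\end{align*}
Substituting this and (\ref{torus}) in (\ref{eps}), we obtain
$(-1)^\delta(1-u)^\delta\sum_k\ell_ku^k$.
\end{proof}

The local intersection cohomology of toric varieties is well known \cite{DL}.
In terms of Hodge modules it reads as follows \cite{MS}, where $j_{G'}$ is the
inclusion of the orbit $T_{G'}$:
\begin{equation}\label{IC}
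[\I_{X_G}]=\sum_{G'\le G}g([G',G],\LL)\,[(j_{G'})_!\Q].
\end{equation}

\begin{prop}\label{pure}
The sum $\sum_{G'\le G}\epsilon(G')\,g([G',G],uv)$ is homogeneous of degree
$\delta$.
\end{prop}

\begin{proof}
Put $X=X_G$. The polytope $G_0$ is a face of $G$. Let $i:B\to X$ be the
inclusion of the corresponding orbit closure. The coordinate rings of the
affine toric charts at the vertices of $G$ are nonnegatively graded by $\deg$,
and their parts of degree $0$ are the coordinate rings of the charts of $B$.
Hence the $\C^*$-action defined by $\deg$ contracts $X$ to $B$ along an affine
morphism $\rho:X\to B$. The map $\pi$ is the composition of $\rho$ with a
finite morphism $B\to\PP^l$. Consider the class
$$\Phi=[\rho_!(\I_X|_{F=0})]-[\rho_!(\I_X|_{F=1})]$$
on $B$. By (\ref{IC}), our sum is the value of $E$ on the direct image of
$\Phi$ in $\PP^l$. Finite direct images preserve weights, so it suffices to
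show that $\Phi$ has weight $\delta$. If $\sigma=0$, then $\Phi=[\I_B]$ and
this is clear.

Let $\sigma\ne0$. The set $X\setminus B$ is covered by the open sets
$\{x^m\ne0\}$, where $m$ is a vertex of $\sigma_1$. Since $\deg m=1$, it is a
Zariski locally trivial $\C^*$-bundle over a toric variety $Y$ of dimension
$\delta-1$. The induced morphism $q:Y\to B$ is projective. The function $F$
defines a $q$-ample Cartier divisor $\overline Z\subset Y$, which is
transversal to all orbits. Therefore
$\I_Y|_{\overline Z}=\I_{\overline Z}$ \cite[5.4]{GM}. The restriction of
$\I_X$ to $X\setminus B$ is the pullback of $\I_Y$, and $\{F=1\}$ maps
isomorphically to $U=Y\setminus\overline Z$. Put
$$\alpha=[q_*\I_Y],\quad\zeta=[q_*\I_{\overline Z}],\quad
\beta=[i^*\I_X],\quad\gamma=[\rho_!\I_X].$$
Then $\gamma=\beta+(\LL-1)\alpha$ and
$\Phi=\beta+(\LL-1)\zeta-(\alpha-\zeta)$. Hence
\begin{equation}\label{two}
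\Phi=\beta-(\alpha-\LL\zeta)=\gamma-\LL(\alpha-\zeta).
\end{equation}

By the support condition for intersection complexes,
${\cal H}^ki^*\I_X=0$ for $k\ge\delta$. So $\beta$ has weights $\le\delta-1$.
Since $\I_X$ is $\C^*$-equivariant, the natural map $i^!\I_X\to\rho_!\I_X$ is
an isomorphism (the contraction lemma, see \cite{Br}). So
$\gamma=\LL^\delta{\bf D}\beta$ has weights $\ge\delta+1$.

The morphism $U\to B$ is affine. By Artin's theorem \cite[4.1]{BBD}, we have
${\cal H}^kq_!\I_U=0$ for $k<\delta-1$. Hence
${\cal H}^kq_*\I_Y\cong{\cal H}^kq_*\I_{\overline Z}$ for $k<\delta-2$. These
modules are pure of weight $k$ for every $k$, so $\alpha-\zeta$ has weights
$\ge\delta-2$. It follows that
$\alpha-\LL\zeta=\LL^{\delta-1}{\bf D}(\alpha-\zeta)$ has weights $\le\delta$.

Now the first expression in (\ref{two}) has weights $\le\delta$, and the
second has weights $\ge\delta$.
\end{proof}

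Propositions \ref{dk} and \ref{pure} apply to every face of $G$. By
\ref{char}, we obtain:

\begin{theo}\label{hyper}
For a special polyhedron $G$ and a nondegenerate $F$ on $T_G$,
$$E(\{F=0\},\pi;u,v)-E(\{F=1\},\pi;u,v)=\Theta(G;u,v).$$
\end{theo}

\section{Mirror duality}

Let $M$ and $N$ be dual lattices of rank $d$, and $T={\rm Spec}\,\C[M]$. Let
$\Delta=\Delta_1+\cdots+\Delta_r\subset M_\R$ be a nef-partition. This means
that $\Delta$ is reflexive and that the $\Delta_i$ are lattice polytopes
containing $0$. Let $\nabla=\nabla_1+\cdots+\nabla_r\subset N_\R$ be the dual
nef-partition. Put
$$\oM=\Z^r\oplus M,\qquad\oN=\Z^r\oplus N,\qquad\od=d+r.$$
We identify $M$ and $N$ with the second summands. Let $e_1,\ldots,e_r$ be the
standard basis of $\Z^r$. By \cite{BB1}, the sets
$${\cal A}=\{(e_i,m):m\in\Delta_i\cap M\},\qquad
{\cal A}^*=\{(e_i,\nu):\nu\in\nabla_i\cap N\}$$
generate dual reflexive Gorenstein cones $C$ and $C^*$ of index $r$. On both
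lattices, $\deg$ is the sum of the first $r$ coordinates.

Let $f_i=\sum_m\gamma_{i,m}x^m\in K[M]$ be Laurent polynomials with Newton
polytopes $\Delta_i$. For $\nu\in N_\R$ we put
$$\psi_i(\nu)=-\min_m\,({\rm val}\,\gamma_{i,m}+\langle m,\nu\rangle),
\qquad\psi=\psi_1+\cdots+\psi_r.$$
The initial form $f_{i,\nu}\in\C[M]$ consists of the terms which attain this
minimum, with each $\gamma_{i,m}$ replaced by its leading coefficient.

\begin{dfn}\label{family}
{\rm A {\em polarized family} $(V,\pi)$ consists of
$V=\{f_1=\cdots=f_r=0\}\subset T_K$, with its equations, and a map
$$\pi=(t^{c_0}x^{m_0}:\cdots:t^{c_l}x^{m_l}),\qquad c_j\in\Z,\ m_j\in M.$$
For all $\nu\in N_\R$ and $I\subset\{1,\ldots,r\}$, we require that the
$f_{i,\nu}$, $i\in I$, have independent differentials at their common zeros in
$T$. We denote by $\varphi_{V,\pi}$ the admissible function defined by the
$c_j$ and $m_j$ on the domain
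$$P=\{(s,\nu)\in\R^r\oplus N_\R:\ s_i\ge\psi_i(\nu)\ \mbox{for all }i\}.$$}
\end{dfn}

By Bertini's theorem, the requirement holds for any valuations if the leading
coefficients are general.

Let $\nu\in N$. The $K$-points of $V$ with valuation $\nu$ are the
$\C[[t]]$-points of the subscheme of the torus defined by the polynomials
$t^{\psi_i(\nu)}f_i(t^\nu x)$. This scheme is smooth along its special fibre
$$V_\nu=\{f_{1,\nu}=\cdots=f_{r,\nu}=0\}\subset T.$$
The volume form $\Omega={\rm Res}\,(d\log x/f_1\cdots f_r)$ has order
$\psi(\nu)$ along $V_\nu$. The map $\pi$ specializes to a map
$\pi_\nu:T\to\PP^l$. Its $j$-th coordinate is $x^{m_j}$ if
$c_j+\langle m_j,\nu\rangle$ is minimal, and is $0$ otherwise.

\begin{dfn}\label{est}
{\rm The {\em string-theoretic $E$-function} of a polarized family is
$$\Est(V,\pi;u,v)=\sum_{\nu\in N}E(V_\nu,\pi_\nu;u,v)\,(uv)^{-\psi(\nu)}.$$
The series converges in $\Z[u^{\pm1}](\!(v^{-1})\!)$, because only finitely
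many pairs $(V_\nu,\pi_\nu)$ occur and $\psi(\nu)\to\infty$.}
\end{dfn}

Thus $\Est$ is obtained by applying \ref{twist} to the motivic integral of
$|\Omega|$, taken relative to the special fibre $\PP^l$ and normalized as in
\cite{HN}. Only the displayed formula will be used below.

\begin{rem}\label{classical}
{\rm Let the $f_i$ have complex coefficients, and let $\pi$ be constant. The
closure $\overline V$ of $V$ in the toric Fano variety of $\Delta$ has strata
$\overline V_\sigma$, indexed by the cones of the normal fan. For
$\nu\in\sigma^\circ$ we have
$V_\nu\cong\overline V_\sigma\times(\C^*)^{\dim\sigma}$, and $\psi$ is the
degree function of the Gorenstein cone $\sigma$. By Ehrhart reciprocity,
$$(uv-1)^{\dim\sigma}\sum_{\nu\in\sigma^\circ\cap N}(uv)^{-\psi(\nu)}
=S(\sigma,uv).$$
So \ref{est} becomes $\sum_\sigma E(\overline V_\sigma;u,v)S(\sigma,uv)$. This
is the definition of $\Est(\overline V;u,v)$ in \cite{BD,BB}.}
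\end{rem}

\begin{theo}\label{formula}
For every polarized family,
$\Est(V,\pi;u,v)=E(\varphi_{V,\pi};u,v)$.
\end{theo}

\begin{proof}
Fix $\nu\in N$. For a variety $Y$ over $T$ and a function $F$ on $Y$, we write
$$\langle Y,F\rangle=E(\{F=0\},\pi_\nu)-E(\{F=1\},\pi_\nu).$$
Let $\lambda_1,\ldots,\lambda_r$ be coordinates on $\C^r$, and put
$\overline T=(\C^*)^r\times T$. For a lattice point $n=(s,\nu)\in P$ we put
$$I(n)=\{i:s_i=\psi_i(\nu)\},\qquad F_n=\sum_{i\in I(n)}\lambda_if_{i,\nu}.$$

The polyhedron $P$ is defined by the inequalities
$\langle(e_i,m),n\rangle\ge-{\rm val}\,\gamma_{i,m}$. The exponents of $F_n$
are the vectors $(e_i,m)$ for which equality holds at $n$, so they generate
$\sigma(n)$. Let $\tau$ be the cell with $n\in\tau^\circ$. By \ref{legendre},
$\tau^*$ is special, and $F_n$, $\pi_\nu$ are data for $\tau^*$ as in
Section 3. The truncation of $F_n$ to a face of its Newton polytope has the
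form $\sum_{i\in I}\lambda_if_{i,\nu'}$ with $\nu'\in N_\R$. By \ref{family},
it has no critical points on $\overline T$. So $F_n$ is nondegenerate. Since
$\overline T\cong T_{\tau^*}\times(\C^*)^{\dim\tau}$, Theorem \ref{hyper} gives
$$\langle\overline T,F_n\rangle=(uv-1)^{\dim\tau}\Theta(\tau^*;u,v).$$
In view of \ref{Ephi}, it suffices to prove
\begin{equation}\label{cayley}
\sum_{n=(s,\nu)\in P\cap\oN}(uv)^{-\deg n}\langle\overline T,F_n\rangle
=(uv)^{r-\psi(\nu)}E(V_\nu,\pi_\nu;u,v).
\end{equation}

We collect the terms with $I(n)=I$. For $i\notin I$ the variable $\lambda_i$
does not occur in $F_n$, so it contributes a factor $uv-1$. Moreover,
$$(uv-1)\sum_{s_i>\psi_i(\nu)}(uv)^{-s_i}=(uv)^{-\psi_i(\nu)}.$$
Put $F=\sum_{i=1}^r\lambda_if_{i,\nu}$. Let $Y_I\subset\C^r\times T$ be the
stratum on which $\lambda_i\ne0$ exactly for $i\in I$. Then the collected
terms add up to $(uv)^{-\psi(\nu)}\langle Y_I,F\rangle$. So the left side of
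(\ref{cayley}) is $(uv)^{-\psi(\nu)}\langle\C^r\times T,F\rangle$. Over
$T\setminus V_\nu$, both $\{F=0\}$ and $\{F=1\}$ are Zariski locally trivial
$\C^{r-1}$-bundles, and their contributions cancel. Over $V_\nu$, the first is
$\C^r\times V_\nu$ and the second is empty. This proves (\ref{cayley}).
\end{proof}

\begin{dfn}
{\rm A polarized family $(V,\pi)$ for $\Delta_1+\cdots+\Delta_r$ and a
polarized family $(W,\pi')$ for $\nabla_1+\cdots+\nabla_r$ form a
{\em mirror pair} if $\varphi_{W,\pi'}=\varphi_{V,\pi}^*$.}
\end{dfn}

A fan in $N_\R$ is {\em crepant} if it refines the normal fan of $\Delta$ and
its rays are generated by lattice points $\nu$ with
$\min\langle\Delta,\nu\rangle=-1$. We call a lattice polytope
$Q_0\subset M_\R$ {\em nef} if the function $h=-\min\langle Q_0,\cdot\rangle$
is linear on the cones of some crepant fan. These are the polytopes of nef
line bundles on crepant toric models. Nef polytopes in $N_\R$ are defined in
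the same way, using $\nabla$.

\begin{prop}\label{exist}
Let $P_0\subset N_\R$ and $Q_0\subset M_\R$ be nef polytopes. For every
sufficiently large integer $k$ there are an integer $a\ge1$ and a mirror pair
whose functions have the domains
$$a(P_0+k\nabla)+C^*\qquad\mbox{and}\qquad Q_0+C.$$
If $P_0=\{0\}$, one can take any $k\ge0$ and $a=1$.
\end{prop}

\begin{proof}
Let $\sigma$ be a cone of a crepant fan for $Q_0$, and put
$\tilde\sigma=\R^r\times\sigma$. The cone $C^*\cap\tilde\sigma$ is generated
by the $(e_i,0)$ and by the vectors
$$(-\min\langle\Delta_1,\nu\rangle,\ldots,-\min\langle\Delta_r,\nu\rangle,
\nu),$$
where $\nu$ runs over the ray generators of $\sigma$. The first $r$ entries
are nonnegative integers with sum $1$. So all these generators lie in
${\cal A}^*$. As $h$ is linear on each $\tilde\sigma$, it follows that
$$Q_0+C=\{m\in\oM_\R:\ \langle m,n\rangle\ge-h(n)\
\mbox{for all }n\in{\cal A}^*\}.$$
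Hence $Q_0+C$ is the domain for a family $W$ whose coefficients have the
valuations $h(n)$. By symmetry, $P=P_0+k\nabla+C^*$ is the domain for a family
$V$. We polarize $V$ by the monomials $x^m$, $m\in Q_0\cap M$. Then
$\varphi=\varphi_{V,\pi}$ equals $h$ on $P$, and $\varphi^*$ has domain
$Q_0+C$.

Every vertex of a cell of $\varphi$ is a vertex of some $P\cap\tilde\sigma$.
Put $R=(P_0+C^*)\cap\tilde\sigma$. The translation by $k(e_1+\cdots+e_r)$
identifies $P\cap\tilde\sigma$ with $R\cap\{s_1,\ldots,s_r\ge k\}$. Write
$R=R_0+(C^*\cap\tilde\sigma)$ with a polytope $R_0$. Take $k$ so large that
all $s_i\le k$ on $R_0$, for every $\sigma$.

A point of $R$ has the form $n_0+n_1+\cdots+n_r$, where $n_0\in R_0$ and
$n_i\in C^*\cap\tilde\sigma$ projects to $\R_{\ge0}e_i$. If all its
coordinates $s_i$ are at least $k$, we can shorten each $n_i$, $i\geq 1$,
until $s_i=k$. Therefore
$$R\cap\{s_1,\ldots,s_r\ge k\}=(R\cap\{s_1=\cdots=s_r=k\})
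+(C^*\cap\tilde\sigma).$$
So all vertices of cells of $\varphi$ lie in $N_\Q$. After a suitable
substitution $t\mapsto t^a$ in $V$, they lie in $N$. If $P_0=\{0\}$, we can
take $R_0=\{0\}$. In this case $R\cap\{s_1=\cdots=s_r=k\}$ is $k$ times a sum
of $r$ lattice polytopes, and no substitution is needed.

Finally we polarize $W$ by the monomials $t^{\varphi(n)}y^n$, where $n$ runs
over these vertices. By \ref{legendre}, $\varphi_{W,\pi'}=\varphi^*$.
\end{proof}

\begin{theo}\label{main}
For every mirror pair of polarized families,
$$\Est(V,\pi;u,v)=(-u)^{d-r}\Est(W,\pi';u^{-1},v).$$
\end{theo}

\begin{proof}
We apply \ref{formula} to both families and use \ref{comb}, where
$\od-2r=d-r$.
\end{proof}

The zero functions with domains $C^*$ and $C$ are Legendre transforms of each
other. By \ref{classical}, this case of the theorem is (\ref{old}).

\begin{coro}\label{ab}
Let $(V,\pi)$, $(W,\pi')$ be a mirror pair. For $a,b\ge1$, substitute $t^a$
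for $t$ in $(V,\pi)$ and raise the coordinates of $\pi$ to the power $b$. Let
$E^V_{a,b}(u,v)$ be the string-theoretic $E$-function of the resulting family,
and define $E^W_{a,b}$ in the same way. Then $E^V_{a,b}$ is a polynomial in
$a,b,u^{\pm1},v^{\pm1}$, and
\begin{align*}
E^V_{a,b}(u,v)&=(-u)^{d-r}E^W_{b,a}(u^{-1},v),\\
E^V_{a,b}(u,v)&=E^V_{a,-b}(v,u)=(uv)^{d-r}E^V_{-a,-b}(u^{-1},v^{-1}).
\end{align*}
\end{coro}

\begin{proof}
Put $\varphi=\varphi_{V,\pi}$. The new family has the function
$ab\,\varphi(n/a)$, whose Legendre transform is $ab\,\varphi^*(m/b)$. This
gives the first identity. The new dual cells are $a\kappa$ and $b\kappa^*$. By
the proof of \ref{formula}, applied to both families, all $\kappa$ and
$\kappa^*$ are special. The remaining statements follow by applying
\ref{recip} to each term of (\ref{sym}).
\end{proof}

The last two identities extend Hodge symmetry and Poincar\'e duality.

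\begin{exam}
{\rm Let $\Delta$ be the triangle of plane cubics, $Q_0$ the standard
triangle, $P_0=\{0\}$ and $k=1$. Then \ref{exist} gives the mirror pair
\begin{align*}
V&:\ 1+t\,\frac{1+x_1^3+x_2^3}{x_1x_2}=0,&\pi&=(1:x_1:x_2),\\
W&:\ 1+y_1+y_2+\frac t{y_1y_2}=0,&
\pi'&=\Bigl(1:y_1:y_2:\frac t{y_1y_2}\Bigr).
\end{align*}
We compute directly from \ref{est}. In both cases the tropical curve, after
the substitution $t\mapsto t^a$, is a triangle with $3a$ lattice points and
three rays. Each corner together with its ray contributes the polynomial of
\ref{line}. Each of the other $3a-3$ points contributes $uv-1$. So
$$E^V_{a,b}=E^W_{a,b}=3a(uv-1)+3b(u-v)-3(1-u)(1-v),$$
which satisfies all identities of \ref{ab}.}
\end{exam}

\section{Abelian gauge theories}

The next two examples show the limits of a duality within the class of
polarized families.

\begin{exam}\label{nomirror}
{\rm Let $V$ be a generic plane cubic defined over $\C$, and let
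$\pi=(t:x_1)$. The map $\pi_\nu$ is constant on $V_\nu$ unless $\nu=(1,0)$.
For this $\nu$ we have $\psi(\nu)=1$, and $V_\nu$ consists of three copies of
$\C^*\subset\PP^1$. By \ref{line},
$$\Est(V,\pi;u,v)=(1-u)(1-v)+3(uv)^{-1}(2u-1-uv).$$
So $-u\,\Est(V,\pi;u^{-1},v)$ contains the term $3u^2v^{-1}$. But every
monomial $u^pv^q$ in the twisted $E$-polynomial of a curve has $|p-q|\le1$.
Hence no polarized family of curves $(W,\pi')$ satisfies (\ref{new}).}
\end{exam}

\begin{exam}
{\rm The summand $k\nabla$ in \ref{exist} cannot be omitted. Let $r=1$,
$\Delta=[-1,1]^3$, $Q_0=[0,(1,0,0)]$ and $P_0=[0,(1,1,1)]$. Both segments are
nef. Suppose that a mirror pair has the domains $aP_0+C^*$ and $Q_0+C$. Then
$\varphi_{V,\pi}$ depends only on the first coordinate $\nu_1$ of $\nu$, and
it bends along some hyperplane $\nu_1=c$. The polyhedron $aP_0+C^*$ has the
edges
$$\R_{\ge0}(1;1,0,0)\qquad\mbox{and}\qquad(0;a,a,a)+\R_{\ge0}(1;-1,0,0).$$
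The hyperplane cuts one of them in a point of positive degree, which is a
vertex of a cell. This is impossible, because all cells of a mirror pair are
special.}
\end{exam}

We therefore return to arbitrary dual reflexive Gorenstein cones and an
arbitrary admissible function $\varphi$. Its cells define a toric scheme
${\cal X}_\varphi$ over $\C[[t]]$, and $\varphi$ defines a $\Q$-line bundle on
it (cf.\ \cite[Ch.~3]{BPS}). The orbits in the special fibre correspond to the
cells. The targets of the phases of an abelian gauge theory \cite{MP} arise
when the cells form a simplicial fan with support $C^*$ and generators of
degree $1$. We now define an $E$-function of ${\cal X}_\varphi$. The
superpotential enters only through the grading by $\deg$.

Let $G$ be a positive polyhedron. Choose a lattice $M'\supset\oM$ of finite
index which contains its vertices, and let $T'$ be the torus with characters
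$M'$. Let $X_G$ be the toric variety of $G$ with respect to $M'$. It has a
$T'$-linearized ample bundle $\OO_G(1)$ whose sections have the basis $x^m$,
$m\in G\cap M'$. For an equivariant coherent sheaf ${\cal F}$ we put
$$\chi_z({\cal F})=\sum_{m\in\oM}\sum_i(-1)^i\dim H^i(X_G,{\cal F})_m\,
z^{\deg m}.$$
This is an alternating sum of Hilbert series of finitely generated graded
modules, so it is a rational function of $z$.

We use equivariant Hodge modules as in \cite{MS}. It is proved there that
(\ref{IC}) holds equivariantly, and that for the open orbit
\begin{equation}\label{omega}
\sum_p[{\rm Gr}^F_{-p}{\rm DR}((j_G)_!\Q)]\,u^p=(1-u)^{\dim G}[\omega_{X_G}]
\end{equation}
in equivariant $K$-theory. These results are stated for polytopes. They
restrict to $X_G$, which is open in the toric variety of a truncation
$G\cap\{\deg\le k\}$.

\begin{dfn}\label{graded}
{\rm For an equivariant pure Hodge module ${\cal M}$ of weight $w$ on $X_G$ we
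put
$$\Egr({\cal M})=\sum_p\chi_{v/u}\bigl({\rm Gr}^F_{-p}{\rm DR}({\cal M})
\otimes\OO_G(-1)\bigr)\,u^pv^{w-p}.$$
We expand the rational functions in ascending powers of $u/v$, extend $\Egr$
additively, and write $\Egr(G)=\Egr([(j_G)_!\Q])$. The {\em string-theoretic
$E$-function} of the polarized toric scheme ${\cal X}_\varphi$ is
$$\Est({\cal X}_\varphi;u,v)=(uv)^{-r}\sum_\tau\Egr(\tau^*)\,
(uv-1)^{\dim\tau}\sum_{n\in\tau^\circ\cap\oN}(uv)^{-\deg n}.$$}
\end{dfn}

This is the graded analogue of \ref{est}. Indeed, the points of the torus with
valuation $n\in\tau^\circ$ specialize to the orbit of $\tau$, and the volume
form $x^{m_{C^*}}d\log x$ has order $\deg n$ at these points.

\begin{prop}\label{gr}
For every positive polyhedron, $\Egr(G)=\Theta(G;u,v)$. In particular,
$\Egr(G)$ does not depend on $M'$.
\end{prop}

\begin{proof}
We verify the conditions of \ref{char}. As the same argument applies to every
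face, we consider $G$ itself. Put $\delta=\dim G$. By (\ref{IC}), the sum in
\ref{char}(ii) is $\Egr([\I_{X_G}])$. It is homogeneous of degree $\delta$,
because this class has weight $\delta$.

By (\ref{omega}), condition \ref{char}(i) follows from the identity of
rational functions
\begin{equation}\label{serre}
\chi_{1/u}(\omega_{X_G}\otimes\OO_G(-1))=(-1)^\delta\chi_u(\OO_G(1))
=(-1)^\delta\sum_{m\in G\cap\oM}u^{\deg m}.
\end{equation}
The second equality holds because $\OO_G(1)$ has no higher cohomology. For the
first, we may pass to a toric desingularization, since toric singularities are
rational. There we compute the $T'$-characters by the localization formula.
Consider a fixed point with local coordinates $x^{w_1},\ldots,x^{w_\delta}$,
at which $x^m$ generates $\OO_G(1)$. Its contributions to the characters of
$\OO_G(1)$ and of $\omega\otimes\OO_G(-1)$ are
$$\frac{x^m}{\prod_i(1-x^{w_i})}\qquad\mbox{and}\qquad
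\frac{x^{-m}\prod_ix^{w_i}}{\prod_i(1-x^{w_i})}
=\frac{(-1)^\delta x^{-m}}{\prod_i(1-x^{-w_i})}.$$
So the two characters are exchanged by $x\mapsto x^{-1}$, up to the sign
$(-1)^\delta$. Averaging over the finite group ${\rm Hom}(M'/\oM,\C^*)$
extracts the weights in $\oM$. Both characters can be written with
denominators which are products of factors $1-x^w$, where $0\ne w\in C\cap\oM$.
We may therefore substitute $x^m\mapsto u^{\deg m}$, and this gives
(\ref{serre}).
\end{proof}

\begin{theo}\label{general}
Let $C$ and $C^*$ be any dual reflexive Gorenstein cones of dimension $\od$
and index $r$. For every admissible function $\varphi$,
$$\Est({\cal X}_\varphi;u,v)=(-u)^{\od-2r}\,
\Est({\cal X}_{\varphi^*};u^{-1},v).$$
For every polarized family $(V,\pi)$ and $\varphi=\varphi_{V,\pi}$, the left
side equals $\Est(V,\pi;u,v)$.
\end{theo}

\begin{proof}
By \ref{gr}, $\Est({\cal X}_\varphi;u,v)=E(\varphi;u,v)$. The two statements
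now follow from \ref{comb} and \ref{formula}.
\end{proof}

\end{document}
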